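\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm}

\newcommand{\1}{\mathbf{1}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Lip}{{\rm Lip}_\sigma}
\newcommand{\Ls}{{\rm L}_\sigma}

\newtheorem{stat}{Statement}[section]
\newtheorem{proposition}[stat]{Proposition}
\newtheorem{theorem}[stat]{Theorem}
\newtheorem{lemma}[stat]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[stat]{Remark}
\newtheorem*{OP}{Open Problems}
\numberwithin{equation}{section}

\begin{document}

\title{\bf On the sharpness and the speed of the intermittency front
of nonlinear stochastic heat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u$ solve $\partial_tu=\mathcal Lu+\sigma(u)\dot W$ on the line, where $\dot W$ is space-time white noise, $\mathcal L$ generates a symmetric L\'evy process with finite mean, and $|\sigma(z)|$ is comparable to $|z|$. We prove that the lower and upper growth indices of Conus and Khoshnevisan are equal for every moment of real order $\nu>1$. This answers their question on the uniqueness of the phase transition. We also find the exact condition for the common value $\lambda(\nu)$ to be finite. The main tool is a Harnack inequality for the moments of $u$.

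For the Laplacian, compactly supported data, and $|\sigma(z)|/z\to\ell$ as $z\to\infty$, we show that $\lambda(\nu)=\ell^2\sqrt{(\nu^2-1)/12}$ when $1<\nu\le2$. When $\nu>2$, the number $\ell$ does not determine $\lambda(\nu)$, and we compute its smallest and largest possible values.
\end{abstract}

\section{Introduction}

Consider the equation
\begin{equation}\label{heat}
\frac{\partial}{\partial t}u_t(x)=(\mathcal Lu_t)(x)+\sigma(u_t(x))\dot W(t\,,x)
\qquad(t>0,\ x\in\R).
\end{equation}
Here: (i) $\mathcal L$ generates a symmetric L\'evy process $X$, with $\E\e^{i\xi X_t}=\e^{-t\Psi(\xi)}$; (ii) $\dot W$ is space-time white noise; (iii) $u_0$ is nonrandom, bounded, measurable, nonnegative, and not a.e.\ zero; and (iv) $\sigma$ has a finite Lipschitz constant $\Lip$ and satisfies
\[
\sigma(0)=0,\qquad \Ls:=\inf_{z\ne0}|\sigma(z)/z|>0.
\]
We always impose Dalang's condition,
\begin{equation}\label{Dalang}
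\Upsilon(\beta):=\frac1{2\pi}\int_{\R}\frac{\d\xi}{\beta+2\Psi(\xi)}<\infty\qquad(\beta>0).
\end{equation}
By Dalang \cite{Dalang} and Foondun and Khoshnevisan \cite{FK}, there is then a unique mild solution, and
\begin{equation}\label{apriori}
\sup_{x\in\R}\|u_t(x)\|_k\le C_k\e^{C_kt}\qquad(t\ge0,\ k\ge1),
\end{equation}
where $\|\cdot\|_k$ is the norm of $L^k(\P)$.

In order to locate the farthest high peaks of $u$, Conus and Khoshnevisan \cite{CK} introduced two growth indices. In terms of the nonincreasing function
\begin{equation}\label{def:F}
F_\nu(\alpha):=\limsup_{t\to\infty}\frac1t\sup_{|x|\ge\alpha t}\ln\|u_t(x)\|_\nu
\qquad(\alpha>0),
\end{equation}
these are
\[
\underline\lambda(\nu):=\sup\{\alpha>0:F_\nu(\alpha)>0\},\qquad
\overline\lambda(\nu):=\inf\{\alpha>0:F_\nu(\alpha)<0\},
\]
with $\sup\varnothing:=0$ and $\inf\varnothing:=\infty$. The main theorem of \cite{CK} states that $0<\underline\lambda(\nu)\le\overline\lambda(\nu)<\infty$ for $\nu\ge2$, if $X_1$ has an exponential moment and $u_0$ is lower semicontinuous and decays exponentially. The first open problem of that paper is whether the two indices agree.

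Equality has since been proved for the parabolic Anderson model, where $\mathcal L$ is a multiple of the Laplacian and $\sigma(z)=\ell z$. Chen and Dalang \cite{CD} treated $\nu=2$, and Huang, L\^e, and Nualart \cite{HLN} treated all integers $\nu\ge2$. For compactly supported data the common value is
\begin{equation}\label{PAM}
\lambda_\ell(\nu):=\ell^2\sqrt{\frac{\nu^2-1}{12}}.
\end{equation}
The Lyapunov exponents of that model at noninteger orders were found by Das and Tsai \cite{DT} and Ghosal and Lin \cite{GL}.

For nonlinear $\sigma$, the results that we know of leave a gap between the indices. For the Laplacian and compactly supported data, \cite{CD} gives
\begin{equation}\label{CDbound}
\Ls^2/2\le\underline\lambda(2)\le\overline\lambda(2)\le\Lip^2/2.
\end{equation}
See Chen and Kim \cite{ChenKim} for bounds with colored noise, and Chong and Kevei \cite{ChongKevei} for bounds with L\'evy noise that include orders $\nu<2$. Our first result closes the gap for \eqref{heat}.

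\begin{theorem}\label{th:main}
Suppose that $\E|X_1|<\infty$, and let $\nu\in(1\,,\infty)$.
\begin{enumerate}
\item The indices $\underline\lambda(\nu)$ and $\overline\lambda(\nu)$ have a common value $\lambda(\nu)\in(0\,,\infty]$.
\item $\lambda(\nu)<\infty$ if and only if
\begin{equation}\label{Exp}
\E\e^{c|X_1|}+\int_\R\e^{c|x|}u_0(x)\,\d x<\infty\qquad\text{for some }c>0.
\end{equation}
\item Under \eqref{Exp}, $\lambda$ is a continuous, strictly increasing bijection from $(1\,,\infty)$ onto $(0\,,\infty)$.
\end{enumerate}
\end{theorem}

The proof does not compute either index. It compares the moments of $u$ at different points by means of the following inequality.

\begin{theorem}[A Harnack inequality for moments]\label{th:harnack}
Suppose that $\E|X_1|<\infty$ and $\nu>1$. There are $c,\gamma>0$, depending only on $(\nu,\Psi,\Ls,\Lip)$, such that
\begin{equation}\label{harnack}
\|u_{t+s+r+3}(x+z)\|_\nu\ge c\,\e^{\gamma s}\,\P\{|X_r-z|\le1\}\,\|u_t(x)\|_\nu
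\end{equation}
for all $t\ge1$, $r,s\ge0$, and $x,z\in\R$. One can choose $\gamma=\gamma(\nu)$ so that $\gamma(\nu)\to\infty$ as $\nu\to\infty$.
\end{theorem}

\begin{remark}
Take $r=z=0$. If $\|u_t(x)\|_\nu\ge1/K$ at some time $t\ge1$, where $K\ge2$, then the norm at $x$ stays above $K$ from time $t+C\ln K$ on. Thus, the front passes each point in a time that is bounded uniformly in that point and in $u_0$.
\end{remark}

For the Laplacian we can go on to evaluate $\lambda(\nu)$. The answer changes its nature at $\nu=2$.

\begin{theorem}\label{th:exact}
Suppose that $\mathcal Lf=\frac\kappa2f''$ for some $\kappa>0$, that $u_0$ has compact support, and that $|\sigma(z)|/z\to\ell$ as $z\to+\infty$.
\begin{enumerate}
\item If $1<\nu\le2$, then $\lambda(\nu)=\lambda_\ell(\nu)$.
\item If $\nu>2$, then
\begin{equation}\label{range}
\lambda_\ell(\nu)\le\lambda(\nu)\le\frac{\nu}{2\sqrt{\nu-1}}\,\lambda_\ell(\nu).
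\end{equation}
The first bound is attained by $\sigma(z)=\ell z$. The second is attained when $\sigma(z)=\ell z+(a-\ell)(z\wedge1)$ for $z\ge0$, provided that $a$ is large enough.
\end{enumerate}
\end{theorem}

In particular, for asymptotically linear $\sigma$ the interval in \eqref{CDbound} can be replaced by the single point $\ell^2/2$. For $\nu>2$, the proof exhibits a faster way for peaks to form. The solution first travels at a low height, where the noise is strong relative to $u$, and only afterwards grows.

Several ingredients are borrowed. Exponentially weighted moment norms come from \cite{CK}, and the Gaussian moment bound \eqref{gauss} is a form of an estimate in \cite{CD}. For linear equations, moments were bounded below by testing against a Gaussian exponential in \cite{CDOT,BCCK}, and moment comparisons were used to construct Lyapunov exponents in \cite{BCL,BCCK}. Section \ref{sec:sharp} adapts the fractional-moment and change-of-measure method for directed polymers; see Lacoin \cite{Lacoin}.

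Two questions are left unanswered here.

\begin{OP}
\begin{enumerate}
\item Theorem \ref{th:main} concerns the indices of \cite{CK}, both of which are defined by upper limits. When is the upper limit in \eqref{def:F} a limit?
\item In the setting of Theorem \ref{th:exact} with $\nu>2$, which functional of $\sigma$ locates $\lambda(\nu)$ in the interval \eqref{range}?
\end{enumerate}
\end{OP}

We end the introduction with notation. The letters $c$ and $C$ stand for positive finite constants that can change from line to line. Let $P_t$ and $p_t$ be the semigroup and the transition densities of $X$, so that $\int_0^\infty\e^{-\beta t}\|p_t\|_{L^2}^2\,\d t=\Upsilon(\beta)$. We write $*$ for convolution on $\R$ and $\star$ for convolution on $\R_+\times\R$. Let $\{\F_s\}$ be the filtration of the noise, and put
\[
\|Y\|_{k|s}:=\{\E(|Y|^k\mid\F_s)\}^{1/k}.
\]
Conditional expectations are taken by integrating out the noise after time $s$, which gives jointly measurable versions. By the stochastic Fubini theorem, the mild equation can be restarted at any $s\ge0$:
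\begin{equation}\label{mild}
u_{s+r}(x)=(P_ru_s)(x)+\int_{(s,s+r]\times\R}p_{s+r-t}(x-y)\sigma(u_t(y))\,W(\d t\,\d y).
\end{equation}
Consequently, by Jensen's inequality,
\begin{equation}\label{jensen}
\|u_{s+r}(x)\|_\nu\ge\|(P_ru_s)(x)\|_\nu\qquad(\nu\ge1).
\end{equation}
For predictable $V$ and $k\ge2$, the Burkholder--Davis--Gundy and Minkowski inequalities give
\begin{equation}\label{BDG}
\Big\|\int_{(s,s+r]\times\R}p_{s+r-t}(x-y)V_t(y)\,W(\d t\,\d y)\Big\|_{k|s}^2
\le4k\big(p^2\star\|V_{s+\bullet}\|_{k|s}^2\big)(r\,,x).
\end{equation}

\section{Proof of Theorem \ref{th:harnack}}

The following proposition bounds the solution at a point by a smoothed version of its past. It needs no moment assumption on $X$.

\begin{proposition}\label{pr:local}
For $\nu\ge1$ and $R>0$ there is $C=C(\nu,R,\Psi,\Lip)$ such that, for all $s\ge0$ and $x\in\R$,
\[
\|u_{s+1}(x)\|_{\nu|s}\le C\inf_{|y-x|\le R}(P_3u_s)(y)\qquad\text{a.s.}
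\]
\end{proposition}

We prove it in Section \ref{sec:local}. In Section \ref{sec:growth} we show that the noise amplifies the right-hand side exponentially.

\subsection{Positivity}

Every symmetric L\'evy process that satisfies \eqref{Dalang} has densities that are jointly continuous and strictly positive on $(0\,,\infty)\times\R$. Continuity, and $p_t(0)>0$, follow from Fourier inversion. Paths of bounded variation would force $\Psi(\xi)=o(|\xi|)$ at infinity, contrary to \eqref{Dalang}. Hence $X_t$ has support $\R$ \cite[Theorem 24.10]{Sato}, and $p_{2t}(x)=\E p_t(x-X_t)>0$.

The next fact is classical for the Laplacian \cite{Mueller,Shiga}. We include the approximation argument for general $\mathcal L$.

\begin{lemma}\label{lem:pos}
For all $t\ge0$ and $x\in\R$, $u_t(x)\ge0$ a.s.
\end{lemma}

\begin{proof}
First let $u_0\in L^2(\R)$. Let $\{e_j\}$ be an orthonormal basis of $L^2(\R)$ made of bounded functions, and let $B^j_t:=\int_{(0,t]\times\R}e_j\,\d W$. With $\mathcal L_m:=m(P_{1/m}-I)$, consider the Lipschitz equation
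\[
\d v=\mathcal L_mv\,\d t+\sum_{j\le n}\sigma(v)e_j\,\d B^j,\qquad v_0=u_0,
\]
in $L^2(\R)$. Since $P_{1/m}$ is a positivity-preserving contraction, $\langle v^-,\mathcal L_mv\rangle\ge0$. Apply It\^o's formula to $(v_t(x)^-)^2$, integrate in $x$, and use $|\sigma(z)|\le\Lip|z|$. This gives $\E\|v_t^-\|_{L^2}^2\le C_n\int_0^t\E\|v_r^-\|_{L^2}^2\,\d r$, so $v\ge0$.

The contractions $\exp(t\mathcal L_m)$ converge strongly to $P_t$. By Gronwall's lemma, $v_t$ converges in $L^2(\Omega\times\R)$, as $m\to\infty$, to the mild solution $u^n_t$ of the same equation with $\mathcal L$ in place of $\mathcal L_m$. Thus $u^n\ge0$.

Because $\sum_j\|P_r(fe_j)\|_{L^2}^2=\|p_r\|_{L^2}^2\|f\|_{L^2}^2$, the function $d_n(t):=\E\|u_t-u_t^n\|_{L^2}^2$ satisfies
\[
d_n(t)\le\int_0^t\sum_{j>n}\E\|P_{t-r}(\sigma(u_r)e_j)\|_{L^2}^2\,\d r
+\Lip^2\int_0^t\|p_{t-r}\|_{L^2}^2d_n(r)\,\d r.
\]
The first term is locally bounded and decreases to zero. If $\Lip^2\Upsilon(\beta)<1$, it follows that $\int_0^T\e^{-\beta t}d_n(t)\,\d t\to0$ for every $T$. Hence $u\ge0$ almost everywhere. By \eqref{mild}, $u_t(x)$ is the $L^2(\P)$ limit of $(P_{t-s}u_s)(x)$ as $s\uparrow t$, so the claim holds at every point.

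In general, let $\delta_n(t\,,x)$ be the mean-square difference between $u_t(x)$ and the solution started from $u_0\1_{[-n,n]}$. By \eqref{apriori} and Fatou's lemma, $\delta:=\limsup_n\delta_n$ is bounded on bounded time intervals and satisfies $\delta\le\Lip^2\,p^2\star\delta$. Therefore $\delta=0$.
\end{proof}

The function $\sigma$ has a constant sign on $(0\,,\infty)$. Replacing $(\sigma,W)$ by $(-\sigma,-W)$ if necessary, we assume from now on that $\sigma(z)\ge\Ls z$ for $z\ge0$.

\subsection{Proof of Proposition \ref{pr:local}}\label{sec:local}

Write $\Psi(\xi)=\frac b2\xi^2+\int(1-\cos\xi w)\,m(\d w)$, with $m$ symmetric. Fix $a>0$, chosen so that $m([-a,a])>0$ if $m\ne0$. Decompose $X=Y+J$, where the compound Poisson process $J$ collects the jumps of absolute size greater than $a$. Let $\mu_t$ be the law of $J_t$.

The exponent $\Psi_0$ of $Y$ differs from $\Psi$ by a bounded function. So it satisfies \eqref{Dalang}; call the corresponding integral $\Upsilon_0$. If $q_t$ is the density of $Y_t$, then $p_t=q_t*\mu_t$. Define
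\begin{gather*}
\Lambda(\theta):=\ln\E\e^{\theta Y_1}=\frac b2\theta^2+\int_{[-a,a]}(\cosh\theta w-1)\,m(\d w),\\
\phi(z):=\inf_{\theta\in\R}\e^{-\theta z+\Lambda(\theta)},\qquad H:=\phi*\mu_1.
\end{gather*}
The tilted density $q^\theta_t(z):=\e^{\theta z-t\Lambda(\theta)}q_t(z)$ has a Fourier transform of modulus
\[
\exp\Big(-\frac{tb}2\xi^2-t\int_{[-a,a]}(1-\cos\xi w)\cosh(\theta w)\,m(\d w)\Big)\le\e^{-t\Psi_0(\xi)}.
\]
Therefore, for every $\theta\in\R$,
\begin{equation}\label{tilt}
\|q_t^\theta\|_{L^\infty}\le q_t(0),\qquad\|q_t^\theta\|_{L^2}\le\|q_t\|_{L^2}.
\end{equation}
Since $u_s\ge0$, the proposition follows from the next two lemmas.

\begin{lemma}
For each $k\ge2$, $\|u_{s+1}(x)\|_{k|s}\le C(H*u_s)(x)$ a.s., where $C=C(k,\Psi,\Lip)$.
\end{lemma}

\begin{proof}
Put $f(r\,,y):=\|u_{s+r}(y)\|_{k|s}^2$ and $B:=8k\Lip^2$. By \eqref{mild} and \eqref{BDG},
\begin{equation}\label{volterra}
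f\le2(P_\bullet u_s)^2+B\,p^2\star f.
\end{equation}
After $n$ iterations, the remainder at time one has mean at most $C\e^\beta(B\Upsilon(\beta))^n$, by \eqref{apriori}. This tends to zero if $\beta$ is large. Thus,
\begin{equation}\label{series}
f(1\,,x)\le2\sum_{n\ge0}B^n\int_{\Sigma_n}I(\bm r)^2\,\d\bm r,
\end{equation}
where $\Sigma_n$ is the simplex of positive $\bm r=(r_0,\dots,r_n)$ with sum one, $\d\bm r=\d r_1\cdots\d r_n$, and
\[
I(\bm r)^2:=\big((P_{r_0}u_s)^2*p_{r_1}^2*\cdots*p_{r_n}^2\big)(x).
\]
The number $I(\bm r)$ is the $L^2(\R^n)$ norm of
\[
(y_1,\dots,y_n)\mapsto(p_{r_0}*u_s)(y_1)\,p_{r_1}(y_2-y_1)\cdots p_{r_n}(x-y_n).
\]
Substitute $p_{r_i}=q_{r_i}*\mu_{r_i}$. By Minkowski's inequality, the integrals against $u_s$ and the $\mu_{r_i}$ can be taken outside of this norm. Since $\mu_{r_0}*\cdots*\mu_{r_n}=\mu_1$, we obtain
\[
I(\bm r)\le\big(u_s*\mu_1*G_{\bm r}^{1/2}\big)(x),\qquad
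G_{\bm r}:=q_{r_0}^2*\cdots*q_{r_n}^2.
\]
Let $r_j$ be a largest coordinate of $\bm r$. For every $\theta$, \eqref{tilt} yields
\begin{align*}
G_{\bm r}(z)&=\e^{-2\theta z+2\Lambda(\theta)}\big((q^\theta_{r_0})^2*\cdots*(q^\theta_{r_n})^2\big)(z)\\
&\le\e^{-2\theta z+2\Lambda(\theta)}q_{r_j}(0)^2\prod_{i\ne j}\|q_{r_i}\|_{L^2}^2.
\end{align*}
The function $q_r(0)=\|q_{r/2}\|_{L^2}^2$ is nonincreasing and integrable near zero. Hence $q_{r_j}(0)\le C/r_j\le C(n+1)$. Optimize over $\theta$ and sum over the $n+1$ possible values of $j$, to find that
\[
\int_{\Sigma_n}I(\bm r)^2\,\d\bm r\le C(n+1)^3\e^\beta\Upsilon_0(\beta)^n\,(H*u_s)(x)^2.
\]
Choose $\beta$ with $B\Upsilon_0(\beta)<1$, and sum \eqref{series}.
\end{proof}

\begin{lemma}
For each $R>0$ there is $c>0$ such that $p_3(z+y)\ge cH(z)$ for all $z\in\R$ and $|y|\le R$.
\end{lemma}

\begin{proof}
Since $\mu_3\ge\mu_2(\{0\})\mu_1$, it is enough to prove that $q_3(z+y)\ge c\phi(z)$. If $m=0$, then $\phi(z)=\exp(-z^2/2b)$, and this follows from $(z+y)^2\le2z^2+2y^2$.

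Suppose that $m\ne0$. We first check that
\begin{equation}\label{crude}
q_1(w)\ge c\exp(-C|w|^{3/2})\qquad(w\in\R).
\end{equation}
Choose $\varepsilon>0$ with $\rho:=m([\varepsilon,a])>0$. Write $Y_1=Y'+J^+-J^-$ as an independent sum, where $J^\pm$ are compound Poisson with L\'evy measure $m|_{[\varepsilon,a]}$. The variable $Y'$ has a continuous positive density. For $w\ge0$, a random walk with steps in $[\varepsilon,a]$ visits $[w,w+a]$ within $\lceil w/\varepsilon\rceil$ steps. Therefore,
\[
q_1(w)\ge c\,\P\{J^-=0,\ J^+\in[w,w+a]\}\ge c\,\e^{-2\rho}\min_{0\le n\le\lceil w/\varepsilon\rceil}\frac{\rho^n}{n!}.
\]
This and symmetry imply \eqref{crude}.

As $\phi\le1$ and $q_3$ is positive and continuous, we need only consider large $|z|$, and by symmetry large positive $z$. Choose $\theta$ with $2\Lambda'(\theta)=z$, and let $d:=(8\Lambda''(\theta))^{1/2}$. The density $q_2^\theta$ has mean $z$ and variance $d^2/4$. By Chebyshev's inequality,
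\[
\P\{|Y_2-z|\le d\}\ge\tfrac34\e^{-\theta(z+d)+2\Lambda(\theta)}\ge\tfrac34\phi(z)\e^{\Lambda(\theta)-\theta d}.
\]
Together with \eqref{crude}, this gives
\[
q_3(z+y)\ge c\,\phi(z)\exp\big(\Lambda(\theta)-\theta d-C(d+R)^{3/2}\big).
\]
Now $\Lambda''\le\Lambda''(0)+a^2\Lambda$ and $\Lambda(\theta)\ge\rho(\cosh\varepsilon\theta-1)$. As $z\to\infty$ we have $\theta\to\infty$, whence $d=O(\Lambda(\theta)^{1/2})$ and $\theta=O(\ln\Lambda(\theta))$. So the last exponent tends to $+\infty$.
\end{proof}

\subsection{Exponential amplification}\label{sec:growth}

\begin{proof}[Proof of Theorem \ref{th:harnack}]
Fix a smooth $\chi\ge0$, supported in $[-1,1]$, with $\|\chi\|_{L^2}=1$. Let $\chi_R:=R^{-1/2}\chi(\cdot/R)$ and
\[
\mathcal E(R):=-\langle\chi_R,\mathcal L\chi_R\rangle=\frac1{2\pi}\int_\R\Psi(\xi/R)|\hat\chi(\xi)|^2\,\d\xi.
\]
Since $X_1$ has mean zero, $\Psi(\xi)=o(|\xi|)$ as $\xi\to0$. Also, $\Psi(\xi)\le C(|\xi|+\xi^2)$. By dominated convergence, $R\,\mathcal E(R)\to0$ as $R\to\infty$. We can therefore fix $R\ge1$ such that
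\[
\gamma:=\frac{\Ls^2(\nu-1)}{4R}-\mathcal E(R)>0.
\]
For large $\nu$ we take $R=1$, so that $\gamma(\nu)\to\infty$.

By translation, assume that $x=0$. Put $t_0:=t-1$, $\eta:=\Ls(\nu-1)/(2R)$, $h:=\eta\1_{[-R,R]}$, and
\[
D_\tau:=\exp\Big(\int_{(t_0,t_0+\tau]\times\R}h\,\d W-\frac\tau2\|h\|_{L^2}^2\Big).
\]
This exponential martingale is independent of $\F_{t_0}$, and
\begin{equation}\label{cost}
\|D_\tau\|_{\nu/(\nu-1)}=\exp\Big(\frac{\tau R\eta^2}{\nu-1}\Big).
\end{equation}
Let $M_\tau(y):=\E(u_{t_0+\tau}(y)D_\tau\mid\F_{t_0})$. By \eqref{mild}, the It\^o isometry, and Lemma \ref{lem:pos},
\begin{align*}
M_\tau&=P_\tau u_{t_0}+\int_0^\tau P_{\tau-\tau'}\Big[h\,\E\big(\sigma(u_{t_0+\tau'})D_{\tau'}\mid\F_{t_0}\big)\Big]\d\tau'\\
&\ge P_\tau u_{t_0}+\Ls\int_0^\tau P_{\tau-\tau'}[hM_{\tau'}]\,\d\tau'.
\end{align*}
All terms are nonnegative. Iteration gives $M_\tau\ge S_\tau u_{t_0}$, where $S_\tau$ is the Feynman--Kac semigroup of $\mathcal L+\Ls h$.

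Proposition \ref{pr:local} shows that
\[
S_3u_{t_0}\ge P_3u_{t_0}\ge c\,\|u_t(0)\|_{\nu|t_0}\,\chi_R.
\]
The operator $\mathcal L+\Ls h$ is self-adjoint. Jensen's inequality for the spectral measure of $\chi_R$ gives $\langle\chi_R,S_s\chi_R\rangle\ge\exp\{s(\Ls\eta-\mathcal E(R))\}$. Consequently, $U:=\langle\chi_R,u_{t+s+2}\rangle$ satisfies
\[
\E(UD_{s+3}\mid\F_{t_0})\ge c\,\e^{s(\Ls\eta-\mathcal E(R))}\|u_t(0)\|_{\nu|t_0}.
\]
Apply the conditional H\"older inequality and \eqref{cost}, and then take $L^\nu(\P)$ norms. Because $\Ls\eta-R\eta^2/(\nu-1)-\mathcal E(R)=\gamma$, the result is
\[
\|U\|_\nu\ge c\,\e^{\gamma s}\|u_t(0)\|_\nu.
\]
Finally, $p_{r+1}(z-y)\ge\P\{|X_r-z|\le1\}\min_{|w|\le R+1}p_1(w)$ for $|y|\le R$. Hence
\[
(P_{r+1}u_{t+s+2})(z)\ge c\,\P\{|X_r-z|\le1\}\,U,
\]
and \eqref{harnack} follows from \eqref{jensen}.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

For each $v>0$ there is a finite constant $K_v$, nondecreasing in $v$, such that
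\begin{equation}\label{chain}
\P\{|X_r-z|\le1\}\ge\e^{-K_vr}\qquad(r\ge1,\ |z|\le vr).
\end{equation}
Indeed, divide $[0,r]$ into $\lfloor r\rfloor$ equal steps, and require that $X$ end each step within distance one of the line from $(0\,,0)$ to $(r\,,z)$. Each step has conditional probability at least the minimum of $p$ on $[1,2]\times[-2v-2,2v+2]$.

\begin{proposition}\label{pr:F}
If $\E|X_1|<\infty$ and $\nu>1$, then $F_\nu$ is finite and continuous. Moreover, for $0<\alpha'<\alpha$ and $0<\varepsilon<1$,
\begin{align}
F_\nu(\alpha')&\ge\frac{\alpha'}\alpha F_\nu(\alpha)+\Big(1-\frac{\alpha'}\alpha\Big)\gamma,\label{star}\\
F_\nu(\alpha)&\ge(1-\varepsilon)\gamma-\varepsilon K_{\alpha/\varepsilon}.\label{Flower}
\end{align}
\end{proposition}

\begin{proof}
Let $t':=\alpha t/\alpha'$. The regions $|x|\ge\alpha t$ and $|x|\ge\alpha't'$ are the same. For large $t$, \eqref{harnack} with $r=z=0$ gives
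\[
\sup_{|x|\ge\alpha't'}\|u_{t'}(x)\|_\nu\ge c\,\e^{\gamma(t'-t-3)}\sup_{|x|\ge\alpha t}\|u_t(x)\|_\nu.
\]
Take logarithms and divide by $t'$ to obtain \eqref{star}.

Next, $\|u_1(0)\|_\nu\ge(P_1u_0)(0)>0$. Use \eqref{harnack} and \eqref{chain} with $t=1$, $x=0$, $r=\varepsilon T$, $s=(1-\varepsilon)T-4$, and $z=\alpha T$. Letting $T\to\infty$ proves \eqref{Flower}. By this and \eqref{apriori}, $F_\nu$ is finite.

Lastly, for $|x|\ge\alpha t$ use \eqref{harnack} with $s=0$, $r=\varepsilon t-3$, and $z=2\alpha\varepsilon t\,{\rm sgn}(x)$. For large $t$ we have $|z|\le3\alpha r$, and so
\[
(1+\varepsilon)F_\nu\Big(\frac{1+2\varepsilon}{1+\varepsilon}\,\alpha\Big)\ge F_\nu(\alpha)-\varepsilon K_{3\alpha}.
\]
Thus $F_\nu$ decreases by $O(\varepsilon)$ between these two arguments, locally uniformly in $\alpha$. Being monotone, it is continuous.
\end{proof}

\begin{proof}[Proof of Part 1]
Monotonicity of $F_\nu$ gives $\underline\lambda(\nu)\le\overline\lambda(\nu)$. If $0<\alpha'<\alpha<\overline\lambda(\nu)$, then $F_\nu(\alpha)\ge0$, and \eqref{star} yields $F_\nu(\alpha')>0$. Hence the indices are equal. For small $\alpha$, \eqref{Flower} with $\varepsilon=\alpha$ gives $F_\nu(\alpha)\ge(1-\alpha)\gamma-\alpha K_1>0$. So $\lambda(\nu)>0$.
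\end{proof}

\begin{proof}[Proof of Part 2]
Suppose that $\lambda(\nu)<\alpha<\infty$. Then $\|u_{|x|/\alpha}(x)\|_\nu\le1$ for large $|x|$. For such $x$, \eqref{harnack} implies that
\[
(P_1u_0)(x)\le\|u_1(x)\|_\nu\le C\e^{-\gamma|x|/\alpha}.
\]
Therefore $\E\e^{\theta X_1}\int\e^{\theta y}u_0(y)\,\d y=\int\e^{\theta x}(P_1u_0)(x)\,\d x$ is finite for $|\theta|<\gamma/\alpha$. This proves \eqref{Exp}.

Conversely, assume \eqref{Exp}. By Lemma \ref{lem:pos}, $\|u_t(x)\|_1=(P_tu_0)(x)$. For $t\ge1$ and $|x|\ge\alpha t$, this is at most
\[
\|u_0\|_{L^\infty}\P\{|X_t|\ge\alpha t/2\}+p_1(0)\int_{|y|\ge\alpha t/2}u_0(y)\,\d y.
\]
Since $X$ has mean zero, Chernoff's bound shows that $F_1(\alpha)<0$ for all $\alpha>0$, and that $F_1(\alpha)\to-\infty$ as $\alpha\to\infty$. For $1<\nu<\nu'$, H\"older's inequality gives
\begin{equation}\label{interp}
F_\nu\le(1-\vartheta)F_1+\vartheta F_{\nu'},\qquad\vartheta:=\frac{1-1/\nu}{1-1/\nu'}\in(0\,,1).
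\end{equation}
By \eqref{apriori}, $F_{\nu'}$ is bounded above. Hence $F_\nu(\alpha)<0$ for large $\alpha$.
\end{proof}

\begin{proof}[Proof of Part 3]
By continuity, $F_\nu(\lambda(\nu))=0$. Since $F_1<0$, \eqref{interp} gives $F_{\nu'}(\lambda(\nu))>0$ for $\nu'>\nu$. The continuity of $F_{\nu'}$ then implies that $\lambda(\nu')>\lambda(\nu)$.

For fixed $\alpha$, the function $\nu\mapsto\nu F_\nu(\alpha)$ is finite and convex on $(1\,,\infty)$, hence continuous. So the strict inequalities $F_\nu(\lambda(\nu)-\varepsilon)>0>F_\nu(\lambda(\nu)+\varepsilon)$ persist when $F_\nu$ is replaced by $F_{\nu'}$ with $\nu'$ near $\nu$. Thus $\lambda$ is continuous.

Fix $\alpha>0$. By \eqref{interp} with $\nu'=2$, $F_\nu(\alpha)<0$ for $\nu$ close to one. By \eqref{Flower} with $\varepsilon=\frac12$, $F_\nu(\alpha)>0$ for large $\nu$. Hence $\lambda(\nu)\to0$ as $\nu\downarrow1$, and $\lambda(\nu)\to\infty$ as $\nu\to\infty$.
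\end{proof}

\begin{remark}
For a symmetric stable process of index in $(1\,,2)$, Theorem \ref{th:main} gives $\lambda(\nu)=\infty$. The appropriate indices are then those of Chen and Dalang \cite{CDfrac}, in which $|x|\ge\alpha t$ is replaced by $|x|\ge\e^{\alpha t}$. The proof of \eqref{star} is unchanged when this replacement is made in \eqref{def:F}. So the resulting lower and upper indices also agree for every $\nu>1$.
\end{remark}

\section{Proof of Theorem \ref{th:exact}}

The field $u_t(\sqrt\kappa\,x)$ solves \eqref{heat} with generator $\frac12\partial_x^2$ and coefficient $\kappa^{-1/4}\sigma$. This change divides both $\lambda$ and $\lambda_\ell$ by $\sqrt\kappa$, so we assume that $\kappa=1$. Fix $\nu>1$ and put
\[
g:=\frac{\ell^4(\nu^2-1)}{24},\qquad\text{so that}\qquad\lambda_\ell(\nu)=\sqrt{2g}.
\]

Let $Z^a(s,y;t,x)$ be the solution at $(t\,,x)$ of the equation with $\sigma(z)=az$, started from $\delta_y$ at time $s$ and driven by the same noise as $u$. Write
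\[
(Z^a_{s,t}f)(x):=\int_\R Z^a(s,y;t,x)f(y)\,\d y,\qquad Z^a_{s,s}f:=f.
\]
We use the following facts; see \cite[Section 2 and Appendix A]{AJRS}.
\begin{itemize}
\item The kernel is positive and continuous for $s<t$, and it depends only on the noise between times $s$ and $t$.
\item $Z^a_{s,t}f$ is the mild solution started from $f$, and $Z^a_{r,t}Z^a_{s,r}=Z^a_{s,t}$.
\item The law of the kernel is invariant under space-time shifts and, for fixed $s<t$, under the exchange of $x$ and $y$.
\item The law of $Z^a(s,y;t,x)/p_{t-s}(x-y)$ does not depend on $(x,y)$.
\end{itemize}
Das and Tsai \cite{DT} proved that $t^{-1}\ln\E[Z^1(0,0;t,0)^\nu]\to(\nu^3-\nu)/24$ for all real $\nu>0$. By scaling,
\begin{equation}\label{DT}
\|Z^\ell(s,y;s+t,x)\|_\nu=p_t(x-y)\,\e^{gt+o(t)}\qquad(t\to\infty),
\end{equation}
where the error term does not depend on $s$, $x$, or $y$.

\subsection{Linearization over a bounded time}

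We have $p_{t-r}(x-y)p_r(y)=p_t(x)p_{r(t-r)/t}(y-rx/t)$. By this and Minkowski's inequality, every nonnegative measure $f$ satisfies
\begin{equation}\label{bridge}
\int_\R p_{t-r}(x-y)^2(P_rf)(y)^2\,\d y\le\Big(\frac t{4\pi r(t-r)}\Big)^{1/2}(P_tf)(x)^2.
\end{equation}
By induction,
\begin{equation}\label{iterates}
\big((p^2)^{\star n}\star(P_\bullet f)^2\big)(t\,,x)\le\frac{\sqrt\pi\,t^{n/2}}{2^n\Gamma(\frac{n+1}2)}(P_tf)(x)^2.
\end{equation}
Iterating \eqref{volterra} now shows that, for $k\ge2$ and hence for all $k\ge1$,
\begin{equation}\label{gauss}
\|u_{s+r}(x)\|_{k|s}\le C(P_ru_s)(x)\qquad(0<r\le T),
\end{equation}
with $C=C(k,T,\Lip)$. The same proof applies to $Z^a(0,y;\cdot,\cdot)$ when $s>0$.

Define $\rho_a(z):=\sigma(z)-az$ and $\Delta^a_{s,r}:=u_{s+r}-Z^a_{s,s+r}u_s$. The field $\Delta^a_{s,\bullet}$ is the stochastic convolution of $a\Delta^a_{s,\bullet}+\rho_a(u_{s+\bullet})$. Apply \eqref{BDG} and iterate, using \eqref{iterates} with $f=\delta_0$. For $k\ge2$ and $r\le T$ we obtain
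\begin{equation}\label{error}
\|\Delta^a_{s,r}(x)\|_{k|s}^2\le C\big(p^2\star\|\rho_a(u_{s+\bullet})\|_{k|s}^2\big)(r\,,x),
\qquad C=C(k,T,a).
\end{equation}

\begin{lemma}\label{lem:lin}
For all $T,\varepsilon>0$ there is $C=C(\nu,\sigma,T,\varepsilon)$ such that, for all $s\ge0$ and $x\in\R$,
\[
\|\Delta^\ell_{s,T}(x)\|_\nu\le\varepsilon\|u_{s+T}(x)\|_\nu+C\big(1\wedge\E u_{s+T}(x)\big)^{1/\nu}.
\]
\end{lemma}

\begin{proof}
For each $\delta>0$ we have $|\rho_\ell(z)|\le\delta z+C_\delta(1\wedge z)$ on $\R_+$. With $k:=\nu\vee2$, \eqref{gauss} gives
\[
\|\rho_\ell(u_{s+r}(y))\|_{k|s}\le C\delta(P_ru_s)(y)+C_\delta\big(1\wedge(P_ru_s)(y)\big),
\]
where $C$ does not depend on $\delta$. Insert this in \eqref{error}. By \eqref{iterates}, and because $p^2\star1$ is bounded up to time $T$,
\[
\|\Delta^\ell_{s,T}(x)\|_{\nu|s}\le C\delta(P_Tu_s)(x)+C_\delta\big(1\wedge(P_Tu_s)(x)\big).
\]
Take $L^\nu(\P)$ norms, use \eqref{jensen} and $(1\wedge z)^\nu\le1\wedge z$, and choose $\delta$ small.
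\end{proof}

\subsection{Upper bound}

\begin{proposition}\label{pr:UB}
If $\theta\in\R$ and $\beta>\max\{g+\theta^2/2\,,\nu\theta^2/2\}$, then $\|u_t(x)\|_\nu\le C\e^{\beta t-\theta x}$ for all $t\ge0$ and $x\in\R$. When $\sigma(z)=\ell z$, it is enough that $\beta>g+\theta^2/2$.
\end{proposition}

\begin{proof}
Let $A_n:=\e^{-\beta n}\sup_x\e^{\theta x}\|u_n(x)\|_\nu$, which is finite by \eqref{gauss}. The semigroup property gives the telescoping identity
\[
u_N=Z^\ell_{0,N}u_0+\sum_{n=1}^NZ^\ell_{n,N}\Delta^\ell_{n-1,1}.
\]
Fix $\beta'\in(g+\theta^2/2\,,\beta)$. If the random function $f$ is $\F_n$-measurable, then independence, Minkowski's inequality, and \eqref{DT} show that
\[
\sup_x\e^{\theta x}\|(Z^\ell_{n,N}f)(x)\|_\nu\le C\e^{\beta'(N-n)}\sup_y\e^{\theta y}\|f(y)\|_\nu.
\]
Since $u_0(x)\le C\e^{-\nu\theta x}$, we also have $(\E u_n(x))^{1/\nu}\le C\exp(-\theta x+\nu\theta^2n/2)$. Lemma \ref{lem:lin} therefore yields
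\[
A_N\le C+C\sum_{n=1}^N\e^{-(\beta-\beta')(N-n)}(\varepsilon A_n+C_\varepsilon),
\]
with $C$ independent of $N$ and $\varepsilon$. For small $\varepsilon$, the right-hand side is at most $C'+\frac12\max_{n\le N}A_n$. Thus $\sup_nA_n<\infty$, and \eqref{gauss} covers noninteger times. In the linear case $\Delta^\ell=0$, so the condition $\beta>\nu\theta^2/2$ is not used.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{th:exact}]
Proposition \ref{pr:UB}, applied with $\pm\theta$, gives
\[
\lambda(\nu)\le\max\Big\{\frac g\theta+\frac\theta2\,,\frac{\nu\theta}2\Big\}\qquad(\theta>0).
\]
If $\nu\le2$, take $\theta=\sqrt{2g}$ to get $\lambda(\nu)\le\sqrt{2g}$. For linear $\sigma$ the second entry is absent, so that bound holds for every $\nu>1$. If $\nu>2$, take $\theta=\sqrt{2g/(\nu-1)}$. Both entries then equal the right-hand side of \eqref{range}.
\end{proof}

\subsection{Lower bound}

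\begin{proposition}\label{pr:LB}
Let $w>0$ and $0<\beta<g-w^2/2$. There are $T,K>0$, depending only on $(\nu,\sigma,w,\beta)$, with the following property. If $t\ge1$ and $\|u_t(x)\|_\nu\ge K$, then
\[
\|u_{t+jT}(x+wjT)\|_\nu\ge\e^{\beta jT}\|u_t(x)\|_\nu\qquad(j=1,2,\dots).
\]
\end{proposition}

\begin{proof}
By induction, it is enough to treat $j=1$. For $T\ge2$, Lemma \ref{lem:lin} with $\varepsilon=1$ gives
\begin{equation}\label{step}
2\|u_{t+T}(x+wT)\|_\nu\ge\|(Z^\ell_{t-1,t+T}u_{t-1})(x+wT)\|_\nu-C_T.
\end{equation}
Averaging over the noise between times $t-1$ and $t+1$ cannot increase the norm on the right. It replaces $Z^\ell_{t-1,t+T}$ by $Z^\ell_{t+1,t+T}P_2$. Since $p_2(y+y')\ge p_1(y)p_1(y')$,
\[
(P_2u_{t-1})(y)\ge(P_1u_{t-1})(x)\,p_1(y-x).
\]
By independence, the norm on the right of \eqref{step} is therefore at least
\begin{equation}\label{product}
\|(P_1u_{t-1})(x)\|_\nu\cdot\|(Z^\ell_{0,T-1}p_1)(wT)\|_\nu.
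\end{equation}
The first factor is at least $c\|u_t(x)\|_\nu$, by \eqref{gauss}. After exchanging the spatial arguments of the kernel, the second factor becomes
\[
\Big\|\int_\R p_1(y)Z^\ell(0,wT;T-1,y)\,\d y\Big\|_\nu
\ge c\|Z^\ell(0,wT;T,0)\|_\nu=\e^{(g-w^2/2)T+o(T)},
\]
by \eqref{gauss} and \eqref{DT}. Neither constant $c$ depends on $T$. Fix $T$ so large that \eqref{product} is at least $3\e^{\beta T}\|u_t(x)\|_\nu$, and let $K:=C_T$. The claim follows from \eqref{step}.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{th:exact}]
By Theorem \ref{th:harnack}, $\|u_t(0)\|_\nu\to\infty$. For every $w\in(0\,,\sqrt{2g})$, Proposition \ref{pr:LB} thus applies at $x=0$ and some large $t$. It shows that $F_\nu(\alpha)>0$ for all $\alpha<w$. Hence $\lambda(\nu)\ge\sqrt{2g}$.
\end{proof}

\begin{remark}\label{rem:cond}
Let $A\in\F_n$ have positive probability. Under $\P(\cdot\mid A)$, the noise after time $n$ is still a white noise independent of $\F_n$. Also, $u$ is nonnegative, has bounded moments on bounded time intervals, and satisfies \eqref{mild} for $s\ge n$. The proofs of Theorem \ref{th:harnack} and Proposition \ref{pr:LB} use only these properties, from time $t-1$ on. So for $t\ge n+1$, both results hold under $\P(\cdot\mid A)$ with the same constants.
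\end{remark}

\subsection{The upper bound is attained}\label{sec:sharp}

Let $\nu>2$, and let $\sigma(z)=\ell z+(a-\ell)(z\wedge1)$ for $z\ge0$, where $a>\ell$. Put
\[
\theta:=\sqrt{\frac{2g}{\nu-1}},\qquad v:=\nu\theta.
\]
We must prove that $\lambda(\nu)\ge v/2$ for large $a$. With $I_k:=[k,k+1)$, define the subadditive functional
\[
\Phi(f):=\sum_{k\in\mathbf Z}\e^{vk}\Big(\int_{I_k}|f(x)|\,\d x\Big)^{4/5}.
\]

\begin{proposition}\label{pr:frac}
If $a$ is large enough, then $\E\Phi(u_n)\le C\e^{v^2n/2}$ for all integers $n\ge0$.
\end{proposition}

\begin{proof}
We first show that, for large $a$ and all nonrandom $f\ge0$,
\begin{equation}\label{contract}
\E\Phi(Z^a_{0,1}f)\le\Phi(f).
\end{equation}
Note that $\Phi(f)=\sum_k\Phi(f\1_{I_k})$. By subadditivity, translation, and homogeneity, we may assume that $f$ is a probability density on $I_0$.

Let $V_k:=\int_{I_k}Z^a_{0,1}f$ and $D:=\exp\{-W((0,1]\times[-1,2])-\frac32\}$. The computation of $M_\tau$ in Section \ref{sec:growth} is an identity for the linear equation. It shows that $\E[DZ^a_{0,1}f]$ is the Feynman--Kac semigroup with potential $-a\1_{[-1,2]}$, applied to $f$ at time one. Thus, if $B$ is a standard Brownian motion and $\tau:=\int_0^1\1_{\{|B_r|\le1\}}\,\d r$, then
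\[
\E[DV_k]\le\E\big[\e^{-a\tau};\,|B_1-k|\le1\big].
\]
H\"older's inequality gives $\E[V_k^{4/5}]\le(\E[DV_k])^{4/5}(\E[D^{-4}])^{1/5}$. Therefore,
\[
\E\Phi(Z^a_{0,1}f)\le C\sum_k\e^{vk}\Big(\E\big[\e^{-a\tau};\,|B_1-k|\le1\big]\Big)^{4/5},
\]
with an absolute constant $C$. Since $\tau>0$ a.s., the sum tends to zero as $a\to\infty$, by dominated convergence. This proves \eqref{contract}.

Fix such an $a$. For $z\ge0$, $|\rho_a(z)|=(a-\ell)(z-1)^+\le az^{5/4}$. Use \eqref{error} with $k=2$, then \eqref{gauss} with $k=5/2$, and then Minkowski's inequality in $L^{5/2}$:
\begin{align*}
\E\big(\Delta^a_{n,1}(x)^2\mid\F_n\big)
&\le C\int_0^1\!\!\int_\R p_{1-r}(x-y)^2(P_ru_n)(y)^{5/2}\,\d y\,\d r\\
&\le C\,(\psi*u_n)(x)^{5/2},
\end{align*}
where $\psi(x)^{5/2}:=\int_0^1\int_\R p_{1-r}(x-y)^2p_r(y)^{5/2}\,\d y\,\d r$. By $p_r^{1/2}\le r^{-1/4}$ and \eqref{bridge}, we have $\psi(x)\le C\exp(-2x^2/5)$. Hence $(\psi*u_n)(x)\le C(P_2u_n)(k)$ for $x\in I_k$, and Jensen's inequality gives
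\[
\E\Big(\Big(\int_{I_k}|\Delta^a_{n,1}|\Big)^{4/5}\,\Big|\,\F_n\Big)\le C(P_2u_n)(k).
\]
It follows that
\[
\E\Phi(\Delta^a_{n,1})\le C\sum_k\e^{vk}(P_{n+2}u_0)(k)\le C\int_\R\e^{vx}(P_nu_0)(x)\,\d x\le C\e^{v^2n/2}.
\]
Now $u_{n+1}=Z^a_{n,n+1}u_n+\Delta^a_{n,1}$. By \eqref{contract}, applied conditionally on $\F_n$, we get $\E\Phi(u_{n+1})\le\E\Phi(u_n)+C\e^{v^2n/2}$. Sum over $n$ to finish.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{th:exact}]
Let $k_n:=\lfloor vn\rfloor$ and $m_n:=\int_{I_{k_n}}u_n(x)\,\d x$. Proposition \ref{pr:frac} and the formula for the heat kernel give, respectively,
\[
\E[m_n^{4/5}]\le C\e^{-v^2n/2},\qquad\E m_n\ge c\,n^{-1/2}\e^{-v^2n/2}.
\]
Let $A_n:=\{m_n>n^{-3}\}$. Then $\E[m_n;A_n^c]\le n^{-3/5}\E[m_n^{4/5}]=o(\E m_n)$. For large $n$, therefore, $\P(A_n)>0$ and
\begin{equation}\label{seed}
\E[m_n^\nu;A_n]\ge\tfrac12n^{-3(\nu-1)}\E m_n\ge\e^{-v^2n/2-C\ln n}.
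\end{equation}

Write $\|\cdot\|'$ for the $L^\nu$ norm under $\P(\cdot\mid A_n)$. We have $\|m_n\|'\ge n^{-3}$ and, by \eqref{jensen}, $\|u_{n+1}(k_n)\|'\ge c\|m_n\|'$. Fix
\[
0<\beta<g-\frac{\theta^2}2=\frac{(\nu-2)\theta^2}2,
\]
and take $T$ and $K$ from Proposition \ref{pr:LB} with $w=\theta$. Let $t_n:=n+4+\sqrt n$. By Theorem \ref{th:harnack} and Remark \ref{rem:cond},
\[
\|u_{t_n}(k_n)\|'\ge c\,\e^{\gamma\sqrt n}\|m_n\|'\ge\max\{K\,,\|m_n\|'\}
\]
for large $n$. So Proposition \ref{pr:LB} applies under $\P(\cdot\mid A_n)$. For every $j\ge1$, it yields
\begin{equation}\label{twostage}
\E\big[u_{t_n+jT}(k_n+\theta jT)^\nu\big]\ge\e^{\nu\beta jT}\,\E[m_n^\nu;A_n].
\end{equation}

Choose $\zeta>v^2/(2\nu\beta)$ and $j:=\lceil\zeta n/T\rceil$. By \eqref{seed}, the right-hand side of \eqref{twostage} grows exponentially in $n$. The ratio of position to time on the left tends to $(v+\theta\zeta)/(1+\zeta)$, which is therefore a lower bound for $\lambda(\nu)$. Let $\beta\uparrow(\nu-2)\theta^2/2$ and $\zeta\downarrow\nu/(\nu-2)$ to conclude that
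\[
\lambda(\nu)\ge\frac{\nu\theta}2=\frac{\nu}{2\sqrt{\nu-1}}\,\lambda_\ell(\nu).\qedhere
\]
\end{proof}

\end{document}
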